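\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Cp}{\mathcal{C}^+}
\newcommand{\Agen}{\overline{\mathcal{A}}_{\mathrm{gen}}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Isometries preserving the roots]{On isometries preserving the roots\\ of an anticanonical pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{anticanonical pair, Looijenga root, generic ample cone}
\subjclass{14J26}

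\begin{document}

\begin{abstract}
Consider an isometry between the cohomology lattices of two rational surfaces with negative definite anticanonical cycles, matching the components of the cycles, the positive cones and the Looijenga roots. Friedman proved that it also matches the generic ample cones, provided that some set of roots spans a negative definite hyperplane in the orthogonal complement $\Lambda$ of the components. We give a short proof, which consists in adding up the numerical exceptional curves that are effective on one surface and not on the other. It needs only the weaker assumption that no class of negative square in $\Lambda$ is orthogonal to all the roots.
\end{abstract}

\maketitle

\section*{Introduction}

Rational surfaces $Y$ carrying an anticanonical cycle $D=\sum_iD_i$ have much in common with $K3$ surfaces. Looijenga \cite{Looij} developed this analogy for cycles with at most five components. His main tool was a set $R$ of classes of square $-2$, the roots, in the lattice $\Lambda$ orthogonal to the $D_i$. Gross, Hacking and Keel \cite{GHK} later proved a Torelli theorem for cycles of any length. The isometries allowed in their theorem must preserve the generic ample cone, that is, the ample cone of a general deformation of $(Y,D)$. One is thus led to ask when it suffices to preserve the positive cone, the classes $[D_i]$ and the set $R$; see \cite[Remark 1.10]{GHK}.

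Friedman \cite{F13} studied this question, whose substance lies in the case where $D$ is negative definite. (For the other cases see \cite[Proposition 3.3]{F13}, and compare \cite[Corollary 3.3]{Miz}.) He showed by example that preserving $R$ is not always enough. His main result \cite[Theorem 3.10]{F13} says that it is enough if some set of roots spans a negative definite hyperplane $V\subseteq\Lambda\otimes\RR$. His proof, the only one known to us, has three stages. First, the surjectivity of the period map is used to specialize $Y$ so that its period homomorphism has kernel $V\cap\Lambda$. Next, $V$ is shown to be spanned by curves on the special surface. This requires a characterization of the roots \cite[Theorem 2.14]{F13}, proved by means of fundamental domains for reflection groups and the theory of finite root systems. Finally, a nef divisor orthogonal to these curves is constructed, and the numerical exceptional curves orthogonal to it are analyzed \cite[Proposition 3.11]{F13}. A separate argument is sketched for pairs with a root basis of Looijenga's type \cite[Theorem 3.13]{F13}.

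The purpose of this paper is to prove both of these criteria at once, without producing any curves from the roots. Identify the cohomology of two pairs $(Y,D)$ and $(Y',D')$ by the given isometry. Let $S$ be the set of classes $\alpha$ with $\alpha^2=\alpha\cdot K_Y=-1$ which are effective on $Y$ but not on $Y'$. This set is finite, and the reflection in each root permutes it. The sum of its elements is therefore orthogonal to every root. On the other hand, if $S$ is nonempty, the Hodge index theorem forces the projection of this sum to $\Lambda\otimes\RR$ to have negative square. So $S$ is empty as soon as there are enough roots.

The preparatory facts that we use are known. They appear in \cite{F13} and in part in \cite{GHK}, and we reprove them with references to their sources. The finiteness of $S$ is an instance of the local finiteness of walls in the positive cone \cite[II (1.8)]{FM}. Summing over the walls which separate two chambers is a familiar device for Weyl groups, where it computes $\rho-w\rho$. Our contribution is to apply it to numerical exceptional curves, in place of the specialization argument.

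The paper is arranged as follows. Section 1 contains three elementary lemmas. In Section 2 we check that reflections in roots preserve the effective numerical exceptional curves. We also give a short proof of Friedman's characterization of the roots, although the rest of the paper does not use it. Section 3 proves the main theorem, and Section 4 illustrates it.

\medskip
\noindent\textbf{Notation and conventions.} All surfaces are smooth, complex and projective. For a rational surface $Y$ we identify $\Pic Y$ with $H^2(Y;\Z)$, write $L_\alpha$ for the line bundle of class $\alpha$, and often use the same letter for a divisor and its class. A class $\alpha$ is \textsl{effective} if $h^0(L_\alpha)>0$. The positive cone $\Cp=\Cp(Y)$ is the component of $\{x\in H^2(Y;\RR):x^2>0\}$ containing the ample classes. By the Hodge index theorem, $\Cp$ is convex, and $x^\perp$ is negative definite for every $x\in\Cp$. Statements in \cite{F13} are numbered as in the arXiv version.

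\section{Preliminaries}

An \textsl{anticanonical pair} $(Y,D)$ consists of a rational surface $Y$ and a divisor $D=D_1+\dots+D_r\in|-K_Y|$ which is a cycle of smooth rational curves, or an irreducible nodal curve if $r=1$. The pair is \textsl{negative definite} if the matrix $(D_i\cdot D_j)$ is. We put
$$\Lambda=\{\lambda\in H^2(Y;\Z):\lambda\cdot D_i=0\text{ for all }i\}.$$

Let $G$ be an irreducible curve, not contained in $D$, with $G^2<0$. By adjunction, $2p_a(G)-2=G^2-G\cdot D<0$. Hence $G$ is smooth and rational, and $(G^2,G\cdot D)$ is $(-1,1)$ or $(-2,0)$. We call $G$ an \textsl{exceptional curve} in the first case and a \textsl{$-2$-curve} in the second. A pair without $-2$-curves is \textsl{generic}.

By a \textsl{deformation} of $(Y,D)$ we mean a fiber of a family of anticanonical pairs, with labeled components, which has connected base and contains $(Y,D)$. Its cohomology is identified with that of $Y$ by parallel transport along a chosen path. Every pair has a generic deformation \cite[Proposition 4.1]{GHK}. This standard fact is presupposed by the definition of the generic ample cone.

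\begin{definition}
A \textsl{numerical exceptional curve} is a class $\alpha\in H^2(Y;\Z)$ with $\alpha^2=\alpha\cdot K_Y=-1$. We write $\EE=\EE(Y)$ for the set of effective ones. The \textsl{generic ample cone} $\Agen=\Agen(Y)$ is the set of classes in $\Cp$ which are nef on a generic deformation of $(Y,D)$.
\end{definition}

Lemma~\ref{cone} will show that the choice of generic deformation does not matter. For the next two lemmas, compare \cite[Lemmas 2.4, 2.8, 2.9]{F13} and \cite[Lemma 2.13]{GHK}.

\begin{lemma}\label{RR}
Let $\alpha$ be a numerical exceptional curve.
\begin{enumerate}
\item[\rm(i)] Either $\alpha$ or $-\alpha-D$ is effective.
\item[\rm(ii)] If $x\in H^2(Y;\RR)$ is nef and $x\cdot D>0$, then $\alpha\in\EE$ if and only if $x\cdot\alpha\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Riemann--Roch gives $\chi(L_\alpha)=1$, and Serre duality gives $h^2(L_\alpha)=h^0(L_{-\alpha-D})$. This proves (i). If $\alpha$ is effective then $x\cdot\alpha\geq0$. Otherwise (i) gives $x\cdot\alpha\leq-x\cdot D<0$.
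\end{proof}

\begin{lemma}\label{cone}
The sets $\Cp$ and $\EE$ are unchanged by deformation, and
\begin{equation}\label{ineq}
\Agen=\{x\in\Cp: x\cdot D_i\geq0\text{ for all }i,\ \ x\cdot\alpha\geq0\text{ for all }\alpha\in\EE\}.
\end{equation}
\end{lemma}

\begin{proof}
An ample line bundle on one fiber of a family extends to the nearby fibers, because $H^2(\OO_Y)=0$, and it stays ample on them. Its class determines $\Cp$, and determines $\EE$ by Lemma~\ref{RR}(ii). So both sets are locally constant.

To prove \eqref{ineq} we may therefore take $Y$ generic. A nef class certainly satisfies the inequalities. Conversely, let $x\in\Cp$ satisfy them, and let $G$ be an irreducible curve. If $G^2\geq0$, then $G$ lies in the closure of $\Cp$, so $x\cdot G\geq0$ by the Hodge index theorem. If $G^2<0$, then $G$ is some $D_i$ or an exceptional curve, so $x\cdot G\geq0$ by assumption. Thus $x$ is nef.
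\end{proof}

When $(Y,D)$ is negative definite, $H^2(Y;\RR)$ is the orthogonal direct sum of $\Lambda\otimes\RR$ and the span of the $D_i$. Let $p$ be the projection to $\Lambda\otimes\RR$; it is defined over $\mathbb{Q}$. The following is classical (cf.\ \cite[Proposition 1.5]{F13}).

\begin{lemma}\label{project}
Let $(Y,D)$ be negative definite, let $H$ be ample, and put $x=p(H)$. Then $x$ is nef, $x\in\Cp$, and $x\cdot G>0$ for every irreducible curve $G$ not contained in $D$.
\end{lemma}

\begin{proof}
Write $x=H+P-N$, where $P$ and $N$ are nonnegative combinations of the $D_i$ with no common component. Then
$$0=x\cdot N=H\cdot N+P\cdot N-N^2\geq H\cdot N,$$
so $N=0$. Hence $x\cdot G\geq H\cdot G>0$ for $G\not\subseteq D$, while $x\cdot D_i=0$ for all $i$. Finally, $x^2=x\cdot H\geq H^2>0$.
\end{proof}

\section{Roots and exceptional classes}

For $\beta\in\Lambda$ with $\beta^2=-2$, let $r_\beta(x)=x+(x\cdot\beta)\beta$. This reflection preserves $\Cp$ and fixes every $D_i$. In particular it fixes $K_Y$, and so permutes the numerical exceptional curves. The next proof follows the idea of \cite[Lemma 2.10]{F13}.

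\begin{proposition}\label{roots}
For $\beta\in\Lambda$ with $\beta^2=-2$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $r_\beta(\EE)=\EE$.
\item[\rm(ii)] $r_\beta(\Agen)=\Agen$.
\item[\rm(iii)] $\beta$ is orthogonal to an interior point of $\Agen$.
\item[\rm(iv)] On some deformation of $(Y,D)$ there is a nef real class $x$ with $x\cdot D>0$ and $x\cdot\beta=0$.
\end{enumerate}
They hold if $\beta$ is the class of a $-2$-curve on some deformation of $(Y,D)$.
\end{proposition}

\begin{proof}
By \eqref{ineq}, (i) implies (ii). If (ii) holds and $z$ is an interior point of the convex cone $\Agen$, then $z+r_\beta(z)$ is an interior point orthogonal to $\beta$, which gives (iii). An interior point of $\Agen$ is ample on a generic deformation, so (iii) implies (iv). Given (iv), Lemmas~\ref{RR}(ii) and~\ref{cone} show that $\EE$ consists of the numerical exceptional curves $\alpha$ with $x\cdot\alpha\geq0$. Since $r_\beta$ fixes $x$, we obtain (i).

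If $\beta$ is the class of a $-2$-curve $C$ on some deformation, and $H$ is ample there, then $x=2H+(H\cdot C)C$ satisfies (iv).
\end{proof}

\begin{definition}\label{defR}
The set $R=R_Y$ of \textsl{roots} consists of the classes satisfying the conditions of Proposition~\ref{roots}.
\end{definition}

Conditions (ii) and (iii) are the definition adopted in \cite[Definition 2.15]{F13}. Section 3 uses only condition (i), and the reader may go there directly. In the rest of this section we show that (i) also yields a short proof of \cite[Theorem 2.14]{F13}. Let $\mathsf{W}_Y$ be the group generated by the reflections in the $-2$-curves of $Y$. It preserves $\EE$ by Proposition~\ref{roots}, and hence preserves $R$, since $r_{w(\beta)}=wr_\beta w^{-1}$.

\begin{theorem}[Friedman]\label{nodal}
If $\beta\in R$ and $L_\beta|D\cong\OO_D$, then $w(\beta)$ is the class of a $-2$-curve for some $w\in\mathsf{W}_Y$.
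\end{theorem}

\begin{proof}
Let $\Omega=\mathsf{W}_Y\cdot\{\pm\beta\}$. As $-2$-curves are disjoint from $D$, every $\gamma\in\Omega$ is a root with $L_\gamma|D\cong\OO_D$. We first recall why one of $\pm\gamma$ is effective (cf.\ \cite[Lemma 2.4(ii)]{F13}). If neither were, then $h^0(L_\gamma)=0$ and $h^2(L_\gamma)=h^0(L_{-\gamma-D})=0$. Since $\chi(L_\gamma)=0$, we would get $h^1(L_{-\gamma-D})=h^1(L_\gamma)=0$. Then $H^0(L_{-\gamma})$ would surject onto $H^0(\OO_D)\neq0$, a contradiction.

Fix an ample class $H$ and choose an effective $\gamma\in\Omega$ with $H\cdot\gamma$ minimal. Since $\gamma^2<0$, an effective divisor of class $\gamma$ has a component $G$ with $G\cdot\gamma=-k<0$. Then $G^2<0$, and $G\not\subseteq D$ because $\gamma\in\Lambda$. If $G$ were an exceptional curve, then $r_\gamma(G)=G-k\gamma$ would belong to $\EE$. This is impossible, as $H\cdot(G-k\gamma)\leq0$. So $G$ is a $-2$-curve.

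By minimality, $r_G(\gamma)=\gamma-kG\in\Omega$ is not effective, and therefore $kG-\gamma$ is effective. The only effective divisor in the class of $kG$ is $kG$ itself. Thus $\gamma$ is a positive multiple of $G$, and $\gamma^2=-2$ gives $\gamma=G$. So $w(\beta)=\pm G$ for some $w\in\mathsf{W}_Y$, and we compose with $r_G$ if the sign is negative.
\end{proof}

\begin{remark}
The surjectivity of the period map (see \cite[\S3]{F15}) states that every homomorphism $\Lambda\to\Pic^0D\cong\CC^*$ is the restriction map $\lambda\mapsto L_\lambda|D$ of some deformation of $(Y,D)$, in a family with trivial monodromy. So for any $\beta\in\Lambda$ of square $-2$ there are deformations $Y_1$ on which $L_\beta|D$ is trivial. For each of them, Proposition~\ref{roots} and Theorem~\ref{nodal} show that $\beta$ is a root if and only if it is $\mathsf{W}_{Y_1}$-conjugate to a $-2$-curve. If the kernel of the restriction map is $\Z\beta$, this curve has class $\pm\beta$. This recovers all of \cite[Theorem 2.14]{F13}.
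\end{remark}

\section{Isometries and the ample cone}

Let $(Y,D)$ and $(Y',D')$ be anticanonical pairs whose cycles have the same length. Call an isometry $f\colon H^2(Y;\Z)\to H^2(Y';\Z)$ \textsl{compatible} if $f([D_i])=[D_i']$ for all $i$ and $f(\Cp(Y))=\Cp(Y')$. The main result is:

\begin{theorem}\label{main}
Let $(Y,D)$ be negative definite, let $f$ be a compatible isometry, and put $\Phi=R_Y\cap f^{-1}(R_{Y'})$. Suppose that no class of negative square in $\Lambda$ is orthogonal to all of $\Phi$. Then $f(\Agen(Y))=\Agen(Y')$.
\end{theorem}

We use $f$ to identify the two lattices. The two pairs then have the same classes $D_i$, and hence the same canonical class, numerical exceptional curves, lattice $\Lambda$ and projection $p$. They also have the same positive cone. Put
$$S=\EE(Y)\smallsetminus\EE(Y').$$
The following statement makes no assumption on the roots.

\begin{proposition}\label{key}
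Let $(Y,D)$ be negative definite and let $f$ be compatible. Then $S$ is finite. If $\sigma$ is the sum of the elements of a nonempty subset of $S$, then $p(\sigma)^2<0$.
\end{proposition}

\begin{proof}
Choose ample classes $H$ on $Y$ and $H'$ on $Y'$, and put $x=p(H)$ and $y=p(H')$. Consider the closed cone
$$Q=\{v\in H^2(Y;\RR): x\cdot v\geq0\geq y\cdot v\}.$$
Each $v\in Q$ is orthogonal to some point of the segment from $x$ to $y$, and this segment lies in $\Cp$ by Lemma~\ref{project}. By the Hodge index theorem,
\begin{equation}\label{neg}
v^2<0\quad\text{for every nonzero }v\in Q.
\end{equation}

Let $\alpha\in S$. An effective divisor on $Y$ of class $\alpha$ cannot be supported on $D$, for then $\alpha$ would be effective on $Y'$ too. Hence $x\cdot\alpha>0$ by Lemma~\ref{project}. On $Y'$, the class $-\alpha-D$ is effective by Lemma~\ref{RR}(i), and $y$ is nef with $y\cdot D=0$. Thus
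\begin{equation}\label{signs}
x\cdot\alpha>0\geq y\cdot\alpha\quad\text{for every }\alpha\in S.
\end{equation}

In particular $S\subseteq Q$. Fix a norm on $H^2(Y;\RR)$. The unit vectors of $Q$ form a compact set, so by \eqref{neg} there is a $c>0$ with $v^2\leq-c\|v\|^2$ for all $v\in Q$. The elements of $S$ are thus lattice points with $\|\alpha\|^2\leq1/c$, and $S$ is finite.

Since $x,y\in\Lambda\otimes\RR$, we have $x\cdot p(\sigma)=x\cdot\sigma$ and $y\cdot p(\sigma)=y\cdot\sigma$. Summing \eqref{signs} gives $x\cdot p(\sigma)>0\geq y\cdot p(\sigma)$. So $p(\sigma)$ is a nonzero element of $Q$, and \eqref{neg} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $S\neq\emptyset$, and let $\sigma=\sum_{\alpha\in S}\alpha$. For $\beta\in\Phi$, the reflection $r_\beta$ preserves both $\EE(Y)$ and $\EE(Y')$, by Proposition~\ref{roots}. It therefore permutes $S$ and fixes $\sigma$, so that $p(\sigma)\cdot\beta=\sigma\cdot\beta=0$. By Proposition~\ref{key}, a multiple of $p(\sigma)$ is a class of negative square in $\Lambda$ orthogonal to $\Phi$. This contradicts the hypothesis.

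Hence $\EE(Y)\subseteq\EE(Y')$. The hypotheses are symmetric in the two pairs, so $\EE(Y)=\EE(Y')$. By \eqref{ineq}, $\Agen(Y)=\Agen(Y')$.
\end{proof}

Following \cite[Definition 3.7]{F13}, call $x\in\Cp\cap\Lambda$ \textsl{$R$-distinguished} if it is orthogonal to a negative definite hyperplane of $\Lambda\otimes\RR$ which is spanned by roots. Case (a) below is \cite[Theorem 3.10]{F13}. Case (b) contains \cite[Theorem 3.13]{F13}, whose hypotheses include the existence of a basis of $\Lambda\otimes\RR$ made of roots.

\begin{corollary}\label{friedman}
Let $(Y,D)$ and $(Y',D')$ be anticanonical pairs, and let $f$ be a compatible isometry with $f(R_Y)=R_{Y'}$. Then $f(\Agen(Y))=\Agen(Y')$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] There is an $R$-distinguished point in $\Cp\cap\Lambda$.
\item[\rm(b)] $(Y,D)$ is negative definite and $R_Y$ spans $\Lambda\otimes\RR$.
\end{enumerate}
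\end{corollary}

\begin{proof}
In case (a), let $x$ be the distinguished point. The pair is then negative definite, as is assumed in \cite{F13} at this stage. Indeed, let $P$ and $N$ be effective divisors supported on $D$, with no common component and $(P-N)^2\geq0$. Since $x^\perp$ is negative definite, $[P]=[N]$. Then $P^2=P\cdot N\geq0$, so $[P]=0$ and $P=N=0$.

In both cases $\Lambda$ is nondegenerate and $\Phi=R_Y$. A class in $\Lambda$ orthogonal to $R_Y$ is a multiple of $x$ in case (a), and is zero in case (b). Its square is nonnegative, so Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
One may instead define the roots to be the classes of $-2$-curves on deformations, as in \cite{GHK}. The corollary holds with that definition too, still without any use of Theorem~\ref{nodal}. For if $f$ matches these classes, then they lie in $\Phi$ by the last assertion of Proposition~\ref{roots}, and that is all the proof requires.
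\end{remark}

\section{Two examples}

To apply Theorem~\ref{main} one need not determine $R$. It is enough to exhibit sufficiently many roots, and condition (iv) of Proposition~\ref{roots} is a convenient way to recognize them.

\begin{example}
Here are pairs with arbitrarily long cycles for which the roots generate $\Lambda$. Start with the fan of $\PP^1\times\PP^1$. Repeat the following step any number of times: choose adjacent primitive ray generators $a,b$, and insert both $a+b$ and $-a-b$. Let $v_1,\dots,v_r$ be the resulting generators, and let $(\overline Y,\overline D)$ be the corresponding toric pair. Blow up $n_i\geq1$ distinct points of each $\overline D_i$, away from the nodes, and call the exceptional curves $E_{ij}$. If the $n_i$ are so large that $D_i^2\leq-3$ for all $i$, the resulting pair $(Y,D)$ is negative definite.

The map $L\mapsto(L\cdot\overline D_i)_i$ identifies $\Pic\overline Y$ with the lattice of relations among the $v_i$; this is dual to the exact sequence of \cite[\S3.4]{Ful}. Hence $L-\sum m_{ij}E_{ij}\mapsto(m_{ij})$ identifies $\Lambda$ with the lattice of relations $\sum m_{ij}v_i=0$. We list three kinds of roots, each with a nef class $x$ as in Proposition~\ref{roots}(iv).
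\begin{enumerate}
\item The classes $E_{ij}-E_{ij'}$ with $j\neq j'$. Take for $x$ the pullback of an ample class on $\overline Y$.
\item The classes $F-E_{i1}-E_{k1}$, where $v_i+v_k=0$ and $F$ is the fiber of the toric ruling with sections $\overline D_i$ and $\overline D_k$. Take $x=F$.
\item The classes $h-E_{i1}-E_{k1}-E_{l1}$, where $v_i,v_k$ is a basis of $\Z^2$, $v_i+v_k+v_l=0$, and $h$ is the pullback of a line under the corresponding morphism $\overline Y\to\PP^2$. Take $x=h-E_{i1}$.
\end{enumerate}
Modulo (1), an element of $\Lambda$ is a relation among the $v_i$. Using (2) and (3), we eliminate the inserted generators from it, in the reverse order of their insertion. What remains is a relation among the four original generators, and so is a combination of relations of type (2). Thus these finitely many roots generate $\Lambda$. By Theorem~\ref{main}, every compatible isometry which sends them to roots preserves the generic ample cone.
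\end{example}

\begin{example}
Proposition~\ref{key} also explains why no condition on the roots is needed when $(Y,D)$ is negative definite and $K_Y^2=-1$, a case treated in \cite[Proposition 3.5]{F13}. As observed there, every numerical exceptional curve $\alpha$ then satisfies $(\alpha+D)^2=0$. The kernel of $p$ is negative definite, so
$$p(\alpha)^2=p(\alpha+D)^2\geq(\alpha+D)^2=0.$$
Hence $\alpha\notin S$. So $S$ is empty, and by symmetry every compatible isometry preserves the generic ample cone.
\end{example}

\begin{remark}
In general the hypothesis on $\Phi$ in Theorem~\ref{main} cannot be omitted. In \cite[Examples 4.3 and 4.4]{F13}, the lattice $\Lambda$ has rank two, $R$ is empty, and there are compatible isometries which move $\Agen$.
\end{remark}

\end{document}
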